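\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}

\title{Cyclic Space Curves, Their Smoothings\\ and Solitons of the KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kodama and Xie related certain generalized KP solitons to singular rational space curves with numerical semigroup $\langle l,lm+1,\dots,lm+k\rangle$, and suggested that for $1<k<l-1$ these curves cannot in general be smoothed. We prove that all of them can be smoothed in $\C^{k+1}$ without changing the semigroup. Their $\tau$-functions are therefore limits of theta function solutions with the same semigroup. The theorem holds for a much larger class of curves. It implies that every numerical semigroup generated by a generalized arithmetic sequence, and every proportionally modular numerical semigroup, is a Weierstrass semigroup. We also extend the correspondence between solitons and curves to all rational curves with the same cyclic symmetry, and give every coefficient of the Schur expansion of the $\tau$-function as a signed product of Schur polynomials.
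\end{abstract}

\section{Introduction}

This paper is concerned with the singular curves behind generalized soliton solutions of the KP hierarchy, and with the question of whether they are limits of smooth curves. A smooth curve with a marked point gives a solution in terms of the Riemann theta function \cite{Kr,SW}. Solitons appear when the curve degenerates. The hyperelliptic case is classical \cite{Mu}, trigonal degenerations were computed in \cite{Na}, and more recent work on soliton limits includes \cite{AFMS,K}.

Kodama and Xie \cite[Theorem 5.1]{KX} constructed generalized solitons of the $l$-th generalized KdV hierarchy whose curves lie in $\C^{k+1}$ and have the semigroup
\begin{equation}\label{eq:KX}
\langle l,lm+1,\dots,lm+k\rangle,\qquad m\ge1,\quad 1\le k\le l-1,
\end{equation}
at infinity. They found the leading term of the Schur expansion of the $\tau$-function, but left the general coefficient undetermined for $k<l-1$. They gave smoothings for $k=1$, $k=l-1$ and $(l,k)=(4,2)$, and pointed to \cite{KMP} for $(l,m,k)=(6,2,4)$. The other cases were left open, with the suggestion that smoothing is in general impossible \cite[Remark 7.3]{KX}. As in their examples, a smoothing here means a smoothing of the affine curve, which is then completed by one smooth point at infinity.

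A smoothing with constant semigroup shows that the semigroup is \emph{Weierstrass}, that is, it consists of the pole orders at a point of a smooth curve. Not every numerical semigroup has this property \cite{Bu}. It is known for multiplicity at most five (see the survey in \cite{DOT}) and for semigroups generated by an interval \cite{Pf}, which is the case $m=1$ of \eqref{eq:KX}. Using Pinkham's theory \cite{Pi}, Oneto and Tamone studied generalized arithmetic sequences and proved the property for a large class of arithmetic sequences \cite{OT1,OT2}. To our knowledge it was not known for the whole family \eqref{eq:KX}. The Weierstrass property by itself also does not say that a given soliton curve is a limit of smooth curves.

We prove two theorems. Theorem~\ref{thm:tau} extends the correspondence of \cite{KX} to all subalgebras of $\C[\zeta]$ of finite codimension which contain $\zeta^l$ and are invariant under the $l$-th roots of unity, and it determines the whole Schur expansion. Theorem~\ref{thm:smooth}, our principal result, smooths a family of these curves whose semigroups are
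\begin{equation}\label{eq:class}
\Big\{di+ln\colon\ i,n\in\Z,\ i\ge0,\ n\ge\sum_{j=1}^m\lceil i\alpha_j\rceil\Big\},
\end{equation}
where $\gcd(d,l)=1$ and the $\alpha_j$ are arbitrary positive rational numbers. The family \eqref{eq:KX} is the case $d=1$, $\alpha_1=\dots=\alpha_m=1/k$.

The smoothings in \cite{KX} keep the cyclic symmetry, and this is not possible in general (Remark~\ref{rem:cyclic}). We proceed instead as follows.
\begin{enumerate}\itemsep=0pt
\item We perturb the equation $\eta^l=x^d$ to obtain a smooth curve on a blow-up of $\PP^1\times\PP^1$. Its genus may be too small.
\item We recover the missing genus by attaching chains of rational curves contained in fibers.
\item We smooth the resulting nodal curve by moving the centers of the blow-ups, while keeping the functions which generate the semigroup.
\end{enumerate}
The first step is related to the use of Newton polygons in \cite{CC}, and to Vakil and Vemulapalli's construction of covers with concave scrollar invariants \cite{VV}. The sequence $\lceil i/k\rceil$, $0\le i<l$, is not concave for $1<k<l-1$. The third step uses a dimension count of the kind familiar from the theory of Severi varieties.

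The paper has the following plan. Section~\ref{sec:sato} recalls the facts we need about $\tau$-functions. Section~\ref{sec:NS} describes the curves and their semigroups. Section~\ref{sec:main} states the theorems and gives examples. The proofs are in Sections~\ref{sec:proof} and~\ref{sec:def}.

\section{The generalized solitons and the Sato Grassmannian}\label{sec:sato}

We use the conventions of \cite[Sections 2 and 3]{KX}. Put $\zeta=z^{-1}$ and
\[
\theta(t,\zeta)=\sum_{n\ge1}t_n\zeta^n,\qquad {\rm e}^{\theta(t,\zeta)}=\sum_{n\ge0}p_n(t)\zeta^n,\qquad \partial_n=\partial/\partial t_n .
\]
For an integer vector $\gamma=(\gamma_1,\dots,\gamma_N)$, let $S_\gamma(t)=\det(p_{\gamma_i-i+j}(t))$. This is the Schur polynomial when $\gamma$ is a partition, and it is alternating in the numbers $\gamma_i-i$.

Let $\psi(\zeta)$ be a rational function whose expansion at infinity is a polynomial plus $\sum_{n\ge0}\psi_n\zeta^{-n-1}$. Integration over a large circle gives
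\begin{equation}\label{eq:f}
f_\psi(t):=\frac1{2\pi{\rm i}}\oint\psi(\zeta){\rm e}^{\theta(t,\zeta)}\,{\rm d}\zeta=\sum_{n\ge0}\psi_np_n(t).
\end{equation}
This is a linear combination of the exponentials ${\rm e}^{\theta(t,\kappa)}$ and their $\kappa$-derivatives at the poles $\kappa$ of $\psi$. If $\psi^1,\dots,\psi^N$ are linearly independent modulo $\C[\zeta]$, the Wronskian ${\rm Wr}(f_{\psi^1},\dots,f_{\psi^N})$ with respect to $t_1$ is a $\tau$-function of the KP hierarchy. We call it a \emph{generalized soliton}, allowing $\kappa=0$. By \cite[Proposition 3.1]{KX}, its point in the Sato universal Grassmannian (UGM) is
\begin{equation}\label{eq:U}
U=\zeta^N\big(\C[\zeta]+\C\psi^1+\dots+\C\psi^N\big)\subset\C((z)).
\end{equation}

Every point of UGM has a basis $\phi_j=z^{\lambda_j-j+1}(1+O(z))$, $j\ge1$, for a unique partition $\lambda$. Its normalized $\tau$-function is
\begin{equation}\label{eq:plucker}
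\tau(t)=\sum_{\mu\supseteq\lambda}\det\big([z^{\mu_i-i+1}]\phi_j\big)_{1\le i,j\le\ell(\mu)}\,S_\mu(t),
\end{equation}
where $[z^n]$ extracts a coefficient and $\ell(\mu)$ is the number of rows of $\mu$.

Let $C$ be a smooth projective curve of genus $g$, let $z$ be a local coordinate at $P\in C$, and let $e(z)\in1+z\C[[z]]$. Then $z^ge(z)H^0(C,\OO(*P))$ is a point of UGM. Its $\tau$-function has the form ${\rm e}^{q(t)}\vartheta(V_0+\sum_n t_nV_n)$, where $q$ has degree at most two, $V_n\in\C^g$, and $\vartheta$ is the Riemann theta function of $C$ \cite{Kr,SW}. We call such a $\tau$-function \emph{quasi-periodic}.

\section{The numerical semigroups and the cyclic rings}\label{sec:NS}

Fix $l\ge2$, and put $x=\zeta^l$ and $\omega_l=\exp(2\pi{\rm i}/l)$. Let $S=\{0=s_1<s_2<\cdots\}$ be a numerical semigroup containing $l$. For $0\le i<l$, write its least element congruent to $i$ modulo $l$ as $i+lk_i$. The number of gaps and the Young diagram $\lambda(S)$ are
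\[
g(S)=\sum_{i=0}^{l-1}k_i,\qquad \lambda_j=g(S)+j-1-s_j .
\]

\subsection{The cyclic rings}

An \emph{$l$-cyclic ring} is a subalgebra $\RR\subset\C[\zeta]$ of finite codimension which contains $x$ and is stable under $\zeta\mapsto\omega_l\zeta$. Its semigroup is the set of degrees of its nonzero elements. The following is a polynomial version of Kunz's description of numerical semigroups \cite{Ku}.

\begin{Proposition}\label{prop:ring}
The $l$-cyclic rings are exactly the spaces
\[
\RR=\bigoplus_{i=0}^{l-1}\C[x]\,y_i,\qquad y_i=\zeta^iF_i(x),
\]
where $F_0=1,F_1,\dots,F_{l-1}$ are monic polynomials satisfying
\begin{equation}\label{eq:div}
F_{i+j}\mid F_iF_j\quad(i+j<l),\qquad F_{i+j-l}\mid xF_iF_j\quad(i+j\ge l).
\end{equation}
The semigroup of $\RR$ has $k_i=\deg F_i$. Every numerical semigroup containing $l$ occurs. It occurs with all $F_i(0)\ne0$ if and only if $k_i+k_j\ge k_{i+j}$ for all $i,j$, with indices modulo $l$.
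\end{Proposition}

\begin{proof}
The eigenspaces of $\zeta\mapsto\omega_l\zeta$ in $\RR$ are nonzero $\C[x]$-submodules of $\zeta^i\C[x]$. This gives the $F_i$, and \eqref{eq:div} says that $y_iy_j\in\RR$. For a given semigroup, $F_i=x^{k_i}$ satisfies \eqref{eq:div}. If no $F_i$ vanishes at $0$, the factor $x$ in \eqref{eq:div} can be dropped, which gives the inequalities. Conversely, the inequalities allow $F_i=(x-1)^{k_i}$.
\end{proof}

\subsection{The rings of type $(d;\alpha_1,\dots,\alpha_m)$}

Let $d$ be an integer prime to $l$, let $\alpha_1,\dots,\alpha_m$ be positive rational numbers, and let $a_1,\dots,a_m\in\C$ be distinct. Assume that one of the following holds:
\[
{\rm(I)}\ \ d\ge1;\qquad\qquad {\rm(II)}\ \ m=1,\quad a_1=0,\quad d+l\alpha_1>0 .
\]
For $i\ge0$ put
\[
G_i(x)=\prod_{j=1}^m(x-a_j)^{\lceil i\alpha_j\rceil},\qquad \hat y_i=\zeta^{di}G_i(x),\qquad b_i=di+l\deg G_i .
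\]
Then $\hat y_i$ is a polynomial in $\zeta$ of degree $b_i$, and $\hat y_i\hat y_{i'}\in\C[x]\hat y_{i+i'}$. We also have $\hat y_{i+l}\in\C[x]\hat y_i$; in case (II) this follows from $d+\lfloor l\alpha_1\rfloor\ge0$. Hence
\begin{equation}\label{eq:R}
\RR=\bigoplus_{i=0}^{l-1}\C[x]\,\hat y_i
\end{equation}
is an $l$-cyclic ring. Its semigroup $S$ is \eqref{eq:class}, and
\begin{equation}\label{eq:genus}
S=\bigcup_{i=0}^{l-1}(b_i+l\N_0),\qquad g(S)=\sum_{i=1}^{l-1}\lfloor b_i/l\rfloor .
\end{equation}

\begin{Example}\label{ex:GA}
Let $d\ge1$ and $\alpha_j=1/k$ for all $j$. Then $b_i=lm+di$ for $1\le i\le k$, and $b_{i+k}=b_i+b_k$. So $S=\langle l,lm+d,\dots,lm+kd\rangle$ is generated by a \emph{generalized arithmetic sequence}. Unequal $\alpha_j$ give further semigroups. For instance, $l=7$, $d=1$ and $(\alpha_1,\alpha_2)=(\frac12,\frac13)$ give $\langle7,15,16,24,41\rangle$.
\end{Example}

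\begin{Example}\label{ex:PM}
A semigroup $S=\{s\in\N_0\colon (As\bmod B)\le Cs\}$, with positive integers $A,B,C$, is called \emph{proportionally modular} \cite{RGGU}; see \cite{BLN} for its toric interpretation. It is the set of first coordinates of the lattice points $(s,s')$ in the cone $(A-C)s\le Bs'\le As$. Choose a basis $e_1,e_2$ of $\Z^2$, with $e_2$ on an edge, in which the cone is $\{ie_1+ne_2\colon i\ge0,\ n\ge\alpha_1i\}$. After subtracting a multiple of $e_2$ from $e_1$, we have $\alpha_1>0$. The first coordinates $d,l$ of $e_1,e_2$ are coprime, and both $l$ and $d+l\alpha_1$ are positive. If $l=1$, then $S=\N_0$. Otherwise $S$ arises in case (II).
\end{Example}

\section{The generalized solitons associated with the cyclic rings}\label{sec:main}

Let $\RR$ be an $l$-cyclic ring with semigroup $S$. Let $Q(x)$ be the monic least common multiple of the $F_i$, and let $X_i$ be the multiset of roots of $Q/F_i$. Put
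\[
N_i=|X_i|=\deg Q-k_i,\qquad M=l\deg Q,\qquad N=\sum_iN_i=M-g(S).
\]
Define $\tau_\RR$ as the Wronskian, normalized as in \eqref{eq:plucker}, of the $N$ functions
\begin{equation}\label{eq:base}
f_{i,a,p}(t)=\frac1{2\pi{\rm i}}\oint\frac{\zeta^i\,{\rm e}^{\theta(t,\zeta)}}{(\zeta^l-a)^{p+1}}\,{\rm d}\zeta .
\end{equation}
Here $0\le i<l$, $a$ runs over the distinct elements of $X_i$, and $p\ge0$ is less than the multiplicity of $a$ in $X_i$. For $a=\kappa^l\ne0$ we have
\begin{equation}\label{eq:explicit}
f_{i,a,0}=\frac{\kappa^{i+1-l}}l\sum_{n=0}^{l-1}\omega_l^{n(i+1)}{\rm e}^{\theta(t,\omega_l^n\kappa)},\qquad f_{i,a,p}=\frac1{p!}\frac{\partial^pf_{i,a,0}}{\partial a^p}.
\end{equation}

The elements of $S$ below $M$ are $s_1,\dots,s_N$. We give row $j$ the label $(i,r)$ when $s_j=i+l(k_i+r-1)$, so that $1\le r\le N_i$. Let $\nu=(\nu^{0},\dots,\nu^{l-1})$ be a tuple of partitions with $\ell(\nu^i)\le N_i$. We write $\lambda+l\nu$ for the vector obtained from $\lambda=\lambda(S)$ by adding $l\nu^i_r$ to the row labeled $(i,r)$. Finally, $c_\nu(X)$ denotes the Schur symmetric polynomial of a partition $\nu$ in the variables $X$.

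\begin{Theorem}\label{thm:tau}
For every $l$-cyclic ring $\RR$, the following hold.
\begin{itemize}\itemsep=0pt
\item[$(a)$] The point of UGM given by $\tau_\RR$ is $U=\zeta^NQ(x)^{-1}\RR$, and $\{\varphi\in\C((z))\colon\varphi U\subset U\}=\RR$.
\item[$(b)$] The ideal of the curve ${\rm Spec}(\RR)$ in $\C[x,y_1,\dots,y_{l-1}]$ is generated by the relations
\[
y_iy_j=\frac{F_iF_j}{F_{i+j}}\,y_{i+j}\quad(i+j<l),\qquad y_iy_j=\frac{xF_iF_j}{F_{i+j-l}}\,y_{i+j-l}\quad(i+j\ge l).
\]
\item[$(c)$] The Schur expansion is
\begin{equation}\label{eq:schur}
\tau_\RR(t)=\sum_\nu\ \prod_{i=0}^{l-1}c_{\nu^i}(X_i)\;S_{\lambda+l\nu}(t).
\end{equation}
Each $S_{\lambda+l\nu}$ equals $\pm S_\mu$ for a partition $\mu$, and different $\nu$ give different $\mu$.
\item[$(d)$] We have $\partial_{nl}\tau_\RR=\big(\sum_i\sum_{a\in X_i}a^n\big)\tau_\RR$, so $\tau_\RR$ solves the $l$-th generalized KdV hierarchy. If $y_i=\sum_ny_{i,n}\zeta^n$ with $1\le i<l$, then $\sum_ny_{i,n}\partial_n\tau_\RR=0$.
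\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:smooth}
Let $\RR$ be the ring \eqref{eq:R}, in case {\rm(I)} or {\rm(II)}, and let $S$ be its semigroup.
\begin{itemize}\itemsep=0pt
\item[$(a)$] There are smooth projective curves $C_n$, points $P_n\in C_n$ with Weierstrass semigroup $S$, and local coordinates $z$ at $P_n$, such that
\[
H^0(C_n,\OO(*P_n))=\bigoplus_{i=0}^{l-1}\C[z^{-l}]\,\hat y_i^{(n)} .
\]
Here $\hat y_0^{(n)}=1$, the function $\hat y_i^{(n)}$ has a pole of order $b_i$, and its Laurent coefficients converge to those of $\hat y_i$ as $n\to\infty$.
\item[$(b)$] If $S=\langle l,b_{i_1},\dots,b_{i_e}\rangle$ with $0<i_1<\dots<i_e<l$, then ${\rm Spec}(\RR)$ is a fiber of a flat one-parameter family of curves in $\C^{e+1}$ whose other fibers are smooth and have semigroup $S$ at infinity.
\item[$(c)$] The function $\tau_\RR$ is the limit, coefficient by coefficient, of quasi-periodic $\tau$-functions of the pointed curves $(C_n,P_n)$.
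\end{itemize}
\end{Theorem}

Together with Examples~\ref{ex:GA} and~\ref{ex:PM}, this gives the following.

\begin{Corollary}
Every numerical semigroup generated by a generalized arithmetic sequence is Weierstrass. So is every proportionally modular numerical semigroup.
\end{Corollary}

Before the proofs, we discuss some special cases and the limits of Theorem~\ref{thm:smooth}.

\subsection{The semigroups $\langle l,lm+1,\dots,lm+k\rangle$}

Take $d=1$, $\alpha_j=1/k$ and distinct nonzero $a_j=\kappa_j^l$. Put $F=\prod_j(x-a_j)$ and $q=\lceil(l-1)/k\rceil$. Then $F_i=F^{\lceil i/k\rceil}$ and $Q=F^q$, so $X_i$ contains each $a_j$ exactly $q-\lceil i/k\rceil$ times. The function $f_{i,a_j,p}$ therefore occurs precisely when $i\le k(q-p-1)$. By \eqref{eq:explicit}, these functions span the same space as those used in \cite[Theorem 5.1]{KX}. Thus $\tau_\RR$ is the $\tau$-function of that theorem.

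\begin{Corollary}
For all $l\ge2$, $m\ge1$ and $1\le k\le l-1$, the soliton curve of {\rm\cite[Theorem 5.1]{KX}} is smoothable in $\C^{k+1}$ with constant semigroup. Its $\tau$-function is a limit of quasi-periodic $\tau$-functions with Weierstrass semigroup \eqref{eq:KX}.
\end{Corollary}

\begin{Example}
For $S=\langle3,7\rangle$ we have $\lambda=(6,4,2,2,1,1)$, $X_0=\{a_1,a_1,a_2,a_2\}$, $X_1=\{a_1,a_2\}$ and $X_2=\varnothing$. Rows $1,2,3,5$ have $i=0$, and rows $4,6$ have $i=1$. The choice $\nu=((1,1),\varnothing,\varnothing)$ contributes $(a_1^2+4a_1a_2+a_2^2)S_{(9,7,2,2,1,1)}$. The choice $\nu=(\varnothing,(1),\varnothing)$ contributes
\[
(a_1+a_2)S_{(6,4,2,5,1,1)}=-(a_1+a_2)S_{(6,4,4,3,1,1)} .
\]
Both agree with the terms listed in \cite[Section 5.2.2]{KX}.
\end{Example}

\begin{Example}
For $S=\langle5,6,7,8\rangle$ we have $\lambda=(5,1,1,1,1)$, $X_0=\{a,a\}$, $X_1=X_2=X_3=\{a\}$ and $X_4=\varnothing$. Hence
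\[
\tau_\RR=S_{(5,1,1,1,1)}+a\big(2S_{(10,1,1,1,1)}-S_{(5,5,2,1,1)}+S_{(5,4,2,2,1)}-S_{(5,3,2,2,2)}\big)+O(a^2).
\]
\end{Example}

\subsection{Two obstructions}

\begin{Remark}\label{rem:cyclic}
The smooth curves cannot in general keep the symmetry. Let $l$ be prime, and consider a smooth cyclic cover of the $x$-line of degree $l$, ramified over $\infty$. The product of the generators of its $i$-th and $(l-i)$-th eigenmodules over $\C[x]$ is a polynomial whose roots are the finite branch points, each simple. So $k_i+k_{l-i}$ is independent of $i$ for $0<i<l$. But for $(l,k)=(5,3)$ in \eqref{eq:KX}, we have $k_1+k_4=3m$ and $k_2+k_3=2m$.
\end{Remark}

\begin{Remark}
Theorem~\ref{thm:smooth} does not extend to all cyclic rings. Buchweitz's semigroup, with gaps $1,\dots,12,19,21,24,25$, is not Weierstrass \cite{Bu}. For $l=13$ it has $k_1,\dots,k_{12}\in\{1,2\}$. So $F_i=(x-1)^{k_i}$ defines a generalized soliton whose curve has no smoothing with constant semigroup.
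\end{Remark}

\section{Proof of Theorem~\ref{thm:tau}}\label{sec:proof}

(1) Fix $i$. By partial fractions, $\zeta^i\C[x]$ and the functions $\zeta^i(x-a)^{-p-1}$ in \eqref{eq:base} together span $\C[x]y_i/Q$. So \eqref{eq:U} gives $U=\zeta^NQ^{-1}\RR$. Now $\varphi U\subset U$ means $\varphi\RR\subset\RR$, which is equivalent to $\varphi\in\RR$ because $1\in\RR$. This proves $(a)$.

The relations in $(b)$ hold in $\RR$. They reduce any polynomial to a $\C[x]$-linear combination of $1,y_1,\dots,y_{l-1}$, and these form a basis of $\RR$ over $\C[x]$. This proves $(b)$.

\medskip
(2) By step (1), the map $\varphi\mapsto f_{\varphi/Q}$ identifies $\RR/Q\C[\zeta]$ with the span of the functions \eqref{eq:base}. We use the basis $x^{r-1}y_i$, $1\le r\le N_i$. Let $h_n$ be the complete symmetric polynomials. If row $j$ has the label $(i,r)$, then
\[
\frac{x^{r-1}y_i}{Q}=\zeta^{s_j-M}\prod_{a\in X_i}\frac1{1-a\zeta^{-l}}=\sum_{n\ge0}h_n(X_i)\,\zeta^{s_j-M-ln}.
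\]
Since $M-1-s_j=\lambda_j+N-j$, the corresponding function \eqref{eq:f} is $\sum_nh_n(X_i)\,p_{\lambda_j+N-j+ln}$. The Wronskian is multilinear, so
\[
\tau_\RR=\sum_{\mathbf n=(n_{i,r})\in\N_0^N}\ \prod_{i,r}h_{n_{i,r}}(X_i)\;S_{\lambda+l\mathbf n}.
\]
For fixed $i$, the polynomial $S_{\lambda+l\mathbf n}$ is alternating in the $N_i$ numbers $n_{i,r}-r$. When these are distinct, they are a permutation of the numbers $\nu^i_r-r$ for a unique partition $\nu^i$ with at most $N_i$ rows. Summing over the permutations gives $\det(h_{\nu^i_r-r+r'}(X_i))$. This is $c_{\nu^i}(X_i)$ by the Jacobi--Trudi identity \cite[I.3]{Mac}, and \eqref{eq:schur} follows.

For $\gamma=\lambda+l\nu$, the number $\gamma_j+N-j$ in the row labeled $(i,r)$ is congruent to $-1-i$ modulo $l$, and it strictly decreases with $r$. These $N$ nonnegative numbers are therefore distinct, and their set determines $\nu$. This proves $(c)$.

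\medskip
(3) For $\varphi=\sum_{n\ge1}\varphi_n\zeta^n\in\RR$, put $T_\varphi=\sum_n\varphi_n\partial_n$. This is a derivation commuting with $\partial_1$, and $T_\varphi f_\psi=f_{\varphi\psi}$. So it multiplies the Wronskian by the trace of $\varphi$ on
\[
\RR/Q\C[\zeta]\cong\bigoplus_{i=0}^{l-1}\C[x]/(Q/F_i).
\]
The trace of $x^n$ is $\sum_i\sum_{a\in X_i}a^n$. Multiplication by $y_i$ shifts the summands by $i$ modulo $l$, so its trace is zero for $1\le i<l$. This proves $(d)$.\qed

\begin{Remark}
In the terminology of \cite[I.1, Example 8]{Mac}, the partition $\mu$ in $(c)$ has $l$-core $\lambda(S)$ and $l$-quotient $\nu$, up to the order of the components. Step (2) uses the same mechanism as Littlewood's factorization of Schur functions at roots of unity.
\end{Remark}

\section{Deformation of the singular space curves}\label{sec:def}

This section proves Theorem~\ref{thm:smooth}.

\subsection{The surface}

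Consider $\PP^1\times\PP^1$ with coordinates $(x,\eta)$ and the projection $\pi$ to the $x$-line. Let $\Sigma_0$ and $\Sigma_\infty$ be the sections $\eta=0$ and $\eta=\infty$. Call $p\in\{a_1,\dots,a_m,\infty\}$ a \emph{special point}, with local parameter $\xi=x-a_j$ or $\xi=1/x$.

We form a surface $Y$ by repeatedly blowing up nodes of the union of the two sections and the special fibers. These blow-ups are toric in the coordinates $(\xi,\eta)$, so we have the following standard description \cite[Chapter 2]{Fu}. The fiber over $p$ becomes a chain of smooth rational curves $Z_{p,\sigma}$ running from $\Sigma_0$ to $\Sigma_\infty$, labeled by increasing rational \emph{slopes} $\sigma$. The original fiber has slope $0$. If $\sigma$ has denominator $c$, then $Z_{p,\sigma}$ has multiplicity $c$ in the fiber, and the order of vanishing along it is $c\,v_{p,\sigma}$, where
\[
v_{p,\sigma}\Big(\sum_i\varphi_i(x)\eta^i\Big)=\min_i\big({\rm ord}_p\varphi_i-\sigma i\big).
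\]
The form $\frac{{\rm d}\xi}\xi\wedge\frac{{\rm d}\eta}\eta$ has a simple pole along every $Z_{p,\sigma}$. Any finite set of slopes can be made to occur. Positive slopes require blow-ups only above the point $(p,\infty)$.

\begin{Lemma}\label{lem:van}
Let $\Delta_0,\dots,\Delta_n$ be divisors on $\PP^1$ supported on the special points. Let $\LL$ be the $\OO_Y$-module of rational functions generated by $\VV=\bigoplus_i\OO(\Delta_i)\eta^i$. Suppose that for each $p$ the slopes include the break points of $\sigma\mapsto\min_i(-\Delta_i(p)-\sigma i)$. Then $\LL$ is invertible. If moreover $\deg\Delta_i\ge-1$ for all $i$, then $H^1(Y,\LL)=0$.
\end{Lemma}

\begin{proof}
Away from the special fibers, $\LL=\OO(n\Sigma_\infty)$. Each special fiber is covered by toric charts centered at the nodes. By assumption, one summand of $\VV$ has the least order along both curves through a given node. That summand generates $\LL$ in the chart.

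We have $R^1\pi_*\OO_Y=0$, and the fibers of $\pi$ have dimension one. Since $\LL$ is a quotient of $\pi^*\VV$, it follows that $R^1\pi_*\LL=0$. The sheaf $\pi_*\LL$ has rank $n+1$, so it contains $\VV$ with torsion quotient. Hence $H^1(Y,\LL)=H^1(\PP^1,\pi_*\LL)$ is a quotient of $H^1(\PP^1,\VV)=0$.
\end{proof}

We apply the lemma to
\begin{align*}
\VV&=\bigoplus_{i=0}^l\OO\Big(\Big\lfloor\frac{di}l\Big\rfloor[\infty]+\sum_j\lfloor i\alpha_j\rfloor[a_j]\Big)\eta^{l-i},\\
\VV_r&=\bigoplus_{i=0}^r\OO\Big(\Big\lfloor\frac{b_r-di}l\Big\rfloor[\infty]-\sum_j\lceil i\alpha_j\rceil[a_j]\Big)\eta^i\qquad(1\le r<l).
\end{align*}
The first bundle will provide the equation of a curve, and the others will provide functions on it.

The $i$-th summand of $\VV$ has degree $\lfloor di/l\rfloor+\sum_j\lfloor i\alpha_j\rfloor$, and that of $\VV_r$ has degree $\lfloor(b_r-b_i)/l\rfloor$. In case (I) these are nonnegative. In case (II) they are at least $-1$, because $d+l\alpha_1>0$ and $0\le b_i-i(d+l\alpha_1)<l$.

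Over $a_j$ all break points are nonnegative, since $\lfloor i\alpha_j\rfloor$ and $\lceil i\alpha_j\rceil$ are nondecreasing in $i$. We fix $Y$ so that all break points occur as slopes, the slope $\alpha_j$ occurs over $a_j$, the slope $d/l$ occurs over $\infty$, and no negative slope occurs over any $a_j$. We obtain line bundles $\LL$ and $\LL_r$ with vanishing $H^1$. Put
\[
D=\Sigma_\infty+\sum_\sigma Z_{\infty,\sigma}+\sum_j\sum_{\sigma>\alpha_j}Z_{a_j,\sigma},\qquad Z_*=Z_{\infty,d/l}.
\]
Along $Z_*$, the functions $x$ and $\eta$ have orders $-l$ and $-d$, and $\eta^l/x^d$ is a coordinate on $Z_*$.

For $\sigma\le\alpha_j$ we have $\min_{0\le i\le r}(\lceil i\alpha_j\rceil-\sigma i)=0$. Consequently
\begin{equation}\label{eq:Dr}
\LL_r=\OO_Y(D_r),\qquad {\rm supp}\,D_r\subset D,\qquad H^1(Y,\OO(D_r))=0 .
\end{equation}
The coefficient of $Z_*$ in $D_r$ is $\max_i\big(l\lfloor(b_r-di)/l\rfloor+di\big)=b_r$. The function $G_r(x)\eta^r$ is a global section of $\LL_r$, and it generates $\LL_r$ at the points of $Z_*$ other than the two nodes.

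\subsection{A nodal curve of arithmetic genus at least $g(S)$}

The least value of $v_{p,\sigma}$ on $\VV$ is $\rho_p(\sigma)-\sigma l$, where
\begin{equation}\label{eq:rho}
\rho_{a_j}(\sigma)=\min_{0\le i\le l}\big(\sigma i-\lfloor i\alpha_j\rfloor\big),\qquad
\rho_\infty(\sigma)=\min_{0\le i\le l}\big(\sigma i-\lfloor di/l\rfloor\big)=\min(0,\sigma l-d).
\end{equation}
Since $\gcd(d,l)=1$, the second minimum is attained only for $i\in\{0,l\}$.

\begin{Lemma}\label{lem:curve}
Let $\Phi=\eta^l+\Phi_1(x)\eta^{l-1}+\dots+\Phi_l(x)$ be a general monic element of $H^0(\PP^1,\VV)$. Its zero divisor $C'$, as a section of $\LL$, is a smooth irreducible curve. It is transverse to the components of the special fibers and avoids their nodes. It meets $D$ in a single point $P$, which lies on $Z_*$.
\end{Lemma}

\begin{proof}
We first show that $H^0(\PP^1,\VV)$ generates $\LL$. In case (I), $\VV$ is globally generated. In case (II), the summands $i=0$ and $i=l$ have nonnegative degree, and they generate $\LL$ away from the fiber over $a_1$. Suppose that $i$ attains the minimum $\rho_{a_1}(\sigma)$ for some $\sigma$. Comparison with the indices $0$ and $l$ gives
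\[
\sigma i-\lfloor i\alpha_1\rfloor\le\tfrac il\big(\sigma l-\lfloor l\alpha_1\rfloor\big).
\]
Hence $\lfloor i\alpha_1\rfloor\ge\frac il\lfloor l\alpha_1\rfloor\ge-di/l$, so the $i$-th summand also has nonnegative degree. Thus there are no base points. Bertini's theorem gives smoothness and transversality, and $C'$ avoids the nodes.

As $\Phi$ is monic, $C'$ misses $\Sigma_\infty$. It also misses $Z_{p,\sigma}$ whenever a single index attains the minimum in \eqref{eq:rho}. This covers every other component of $D$ except $Z_*$. On $Z_*$, the equation of $C'$ is $\eta^l/x^d=c$ for a constant $c\ne0$, which gives one point $P$. Finally, $C'$ has no component in a fiber. So every component meets $\pi^{-1}(\infty)$ and therefore contains $P$. Since $C'$ is smooth, it is irreducible.
\end{proof}

Let $J=\{j\colon l\alpha_j\notin\Z\}$, and define
\[
E_j=\sum_{\sigma<\alpha_j}Z_{a_j,\sigma},\qquad E=\sum_{j\in J}E_j,\qquad C=C'+E .
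\]
The curve $C'$ has intersection number $l$ with a fiber. For $j\in J$, the multiplicity of $Z_{a_j,\alpha_j}$ does not divide $l$, and $C'$ misses the components of larger slope. Hence $C'$ meets $E_j$. So $C$ is a connected nodal curve with smooth components, and $C\cap D=\{P\}$.

\begin{Lemma}\label{lem:genus}
The arithmetic genus of $C$ is at least $g(S)$.
\end{Lemma}

\begin{proof}
Since $Y$ is rational and $C$ is reduced and connected, adjunction gives $p_a(C)=h^0(Y,K_Y+C)$. By \eqref{eq:genus}, there are $g(S)$ linearly independent forms
\[
\frac{x^n\eta^{l-i}}{G_i(x)\,\Phi}\,{\rm d}x\wedge\frac{{\rm d}\eta}\eta,\qquad 1\le i<l,\quad 0\le n<\lfloor b_i/l\rfloor .
\]
We show that they have at most simple poles along $C$ and no other poles. They have simple poles along $C'$. They are regular along $\Sigma_0$ and $\Sigma_\infty$, because $0<i<l$. Only the special fibers remain.

Write one of the forms as $\Psi\,\frac{{\rm d}\xi}\xi\wedge\frac{{\rm d}\eta}\eta$. We need $v_{p,\sigma}(\Psi)\ge0$ on the components of $E$, and $v_{p,\sigma}(\Psi)>0$ on the others. Over $\infty$ we have $\rho_\infty(\sigma)\le\frac il(\sigma l-d)$, so
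\[
v_{\infty,\sigma}(\Psi)=-(n+1)+\deg G_i+\sigma i-\rho_\infty(\sigma)\ge\frac{b_i}l-(n+1)>0 .
\]
The last inequality is strict because $l\nmid b_i$. Over $a_j$ we have
\[
v_{a_j,\sigma}(\Psi)\ge1-\lceil i\alpha_j\rceil+\sigma i-\rho_{a_j}(\sigma),
\]
and there are three cases.
\begin{itemize}\itemsep=0pt
\item[$(i)$] If $\sigma\ge\alpha_j$, then $\rho_{a_j}(\sigma)=0$. The right side is at least $1-\lceil i\alpha_j\rceil+i\alpha_j>0$.
\item[$(ii)$] If $\sigma<\alpha_j$ and $j\notin J$, then $\rho_{a_j}(\sigma)=l(\sigma-\alpha_j)$. The right side equals $1-\lceil i\alpha_j\rceil+i\alpha_j+(l-i)(\alpha_j-\sigma)>0$.
\item[$(iii)$] If $\sigma<\alpha_j$ and $j\in J$, we use $\rho_{a_j}(\sigma)\le\sigma i-\lfloor i\alpha_j\rfloor$. The right side is at least $1-\lceil i\alpha_j\rceil+\lfloor i\alpha_j\rfloor\ge0$.
\end{itemize}
The components in $(iii)$ are exactly those of $E$.
\end{proof}

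\subsection{Smoothing the nodes}

We now deform $Y$. Each center in the sequence of blow-ups is the intersection of two curves, each a section or a component of a special fiber. Call such a curve \emph{free} if its strict transform in $Y$ is a component of $E$, and \emph{retained} otherwise. All components of $D$ are retained.

Keep the first center $(a_j,\infty)$ over each $a_j$ fixed. Let every other center move, subject only to staying on the retained curves which pass through it. Formally, suppose that the family of surfaces has been constructed up to a given blow-up. As the new base, take a neighborhood of the next center in the intersection of the retained relative divisors through it, or in the whole total space if there are none. Pull the family back to this base and blow up the tautological section. The new base is smooth over the old one, with relative dimension equal to the number of free curves through the center.

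This produces a smooth projective family of surfaces $Y_\beta$ over a smooth germ $(B,0)$, with $Y_0=Y$. The retained curves extend to the family, and a neighborhood of $\pi^{-1}(\infty)$ does not change. The projection $\pi$ extends. So does every line bundle on $Y$, since ${\rm Pic}(Y)$ is generated by the two rulings and the total exceptional divisors.

An exceptional component $Z$ of $E$ passes through $-Z^2-1$ later centers. A component of slope zero passes through $-Z^2$ centers, of which the first is fixed. Therefore
\begin{equation}\label{eq:dimB}
\dim B=-\sum_{Z\subset E}(Z^2+1).
\end{equation}

\begin{Lemma}\label{lem:rigid}
Let $\beta$ be near $0$. If the class of every component $Z$ of $E$ contains an irreducible curve $Z_\beta\subset Y_\beta$, then $\beta=0$.
\end{Lemma}

\begin{proof}
The class of $Z$ is $e-\sum_{c\in I}e_c$. Here $e$ is the total transform of the fiber or exceptional curve from which $Z$ arises, $I$ is the set of later centers on that curve, and the $e_c$ are the total exceptional classes. The strict transform $Z'_\beta\subset Y_\beta$ of the same curve has class $e-\sum_{c\in I'}e_c$, with $I'\subset I$.

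Then $Z_\beta\cdot Z'_\beta=e^2-|I'|<0$. Indeed, either $e^2=-1$, or $e^2=0$ and $I'$ contains the fixed first center. So $Z_\beta=Z'_\beta$ and $I'=I$. Every center thus lies on the same two curves as for $\beta=0$. By induction along the sequence of blow-ups, no center has moved.
\end{proof}

Let $\mathcal H$ be the germ at $(0,C)$ of the space of pairs $h=(\beta,C_h)$, where $C_h\subset Y_\beta$ is an effective divisor in the class of $C$.

\begin{Proposition}\label{prop:smooth}
There are points $h\in\mathcal H$ arbitrarily close to $(0,C)$ for which $C_h$ is smooth and connected, of genus $p_a(C)$.
\end{Proposition}

\begin{proof}
Let $\delta$ be the number of nodes of $C$. We may assume $\delta>0$. Write $h^i=h^i(Y,\OO(C))$. Then $h^2=0$, because $Y$ is rational and $C$ is effective. By cohomology and base change \cite[Section 5]{MuAV}, the sections of the extended line bundle on $Y_\beta$ form the kernel of an $h^1\times h^0$ matrix depending holomorphically on $\beta$. So $\mathcal H$ is cut out by $h^1$ equations in $B\times\PP^{h^0-1}$. By Riemann--Roch, every irreducible component $\mathcal H'$ satisfies
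\[
\dim\mathcal H'\ge\dim B+h^0-h^1-1=\dim B+\tfrac12C\cdot(C-K_Y).
\]
The components of $E$ are smooth rational curves, and $\delta$ is the sum of the intersection numbers of distinct components of $C$. Hence
\[
\tfrac12C\cdot(C-K_Y)=\tfrac12C'\cdot(C'-K_Y)+\sum_{Z\subset E}(Z^2+1)+\delta .
\]
The first term on the right is $\dim|C'|$, since $H^1(Y,\LL)=H^2(Y,\LL)=0$. With \eqref{eq:dimB}, we obtain
\begin{equation}\label{eq:lower}
\dim\mathcal H'\ge\dim|C'|+\delta .
\end{equation}

Near the $n$-th node, the family of curves has an analytic equation $u_1u_2=\varepsilon_n(h)$. Let $T\subset\mathcal H'$ be the common zero set of $\varepsilon_1,\dots,\varepsilon_\delta$. Over $T$ all nodes persist. Separating their branches gives a smooth proper family, so the irreducible components of $C_h$ are deformations of those of $C$ and have the same classes. By Lemma~\ref{lem:rigid}, $\beta=0$ on $T$. Each component of $E$ has negative self-intersection and so is the only irreducible curve in its class. Therefore $C_h\in|C'|+E$ for $h\in T$, and $\dim T\le\dim|C'|$.

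If some $\varepsilon_n$ vanished identically on $\mathcal H'$, then $T$ would be defined by $\delta-1$ equations. By \eqref{eq:lower}, this would give $\dim T>\dim|C'|$, a contradiction. So all $\varepsilon_n$ are nonzero at a general point of $\mathcal H'$, and there $C_h$ is smooth. It is connected because $h^0(\OO_C)=1$, and the arithmetic genus is constant in the family.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

(1) \emph{The semigroup.} The divisors $D_r$ consist of retained curves, so they extend to the family $Y_\beta$. By \eqref{eq:Dr} and base change, the section $G_r(x)\eta^r$ extends to sections $\hat y_{r,\beta}$ depending holomorphically on $\beta$. These are rational functions on $Y_\beta$ with poles only on the deformation of $D$.

For $h$ near $(0,C)$, the curve $C_h$ meets that divisor at a single point $P_h\in Z_*$ near $P$, and it does so transversally. At $P_h$ the section $\hat y_{r,\beta}$ still generates its line bundle. Hence $x$ and $\hat y_{r,\beta}$ restrict to regular functions on $C_h\setminus\{P_h\}$, with poles of orders exactly $l$ and $b_r$.

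Take $C_h$ smooth, as in Proposition~\ref{prop:smooth}. The Weierstrass semigroup at $P_h$ contains $S$. It has $p_a(C)$ gaps, and $p_a(C)\ge g(S)$ by Lemma~\ref{lem:genus}. So it equals $S$. Comparing pole orders, and putting $\hat y_{0,\beta}=1$, we get
\[
H^0(C_h,\OO(*P_h))=\bigoplus_{r=0}^{l-1}\C[x]\,\hat y_{r,\beta}.
\]

(2) \emph{The limit.} Near $P$ choose a root $z=x^{-1/l}$. It is a local equation of $Z_*$, and hence a local coordinate on $C_h$ at $P_h$. As $h\to(0,C)$, the Laurent coefficients of $\hat y_{r,\beta}$ on $C_h$ converge to those of $G_r(x)\eta^r$ on $C'$.

Next we vary $\Phi$. The polynomial $\Phi^0=\eta^l-x^d$ belongs to $H^0(\PP^1,\VV)$ in both cases (I) and (II), so general $\Phi$ can be chosen arbitrarily close to it. With $u=z^d\eta$, the equation of $C'$ near $P$ is
\[
z^{dl}\Phi(z^{-l},z^{-d}u)=u^l-c+O(z)=0,
\]
where $c$ is close to $1$. As $\gcd(d,l)=1$, we may choose the root $z$ so that $u(P)$ is close to $1$. By the implicit function theorem, the solution $u(z)$ depends holomorphically on $\Phi$, and it is identically $1$ for $\Phi=\Phi^0$. So the Laurent coefficients of $G_r(x)\eta^r$ on $C'$ converge to those of $\hat y_r$ as $\Phi\to\Phi^0$. A diagonal sequence proves $(a)$.

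\medskip
(3) \emph{The flat family.} Consider the commutative associative $\C[x]$-algebra structures on a free module with basis $e_0=1,e_1,\dots,e_{l-1}$ such that
\[
e_ie_j=\sum_rc_{ij}^r(x)e_r,\qquad l\deg c_{ij}^r\le b_i+b_j-b_r,
\]
with equality when $r\equiv i+j\pmod l$. They form an algebraic variety $W$, possibly reducible. In each such algebra, the degree $\deg\sum_r\varphi_re_r=\max_r(l\deg\varphi_r+b_r)$ is additive on products. So the algebra defines an integral curve with one place at infinity and semigroup $S$.

The universal algebra is free over $\OO_W$, hence flat. By induction on the degree, it is generated over $\OO_W$ by $x,e_{i_1},\dots,e_{i_e}$. It therefore defines a flat family of curves in $\C^{e+1}$.

The ring $\RR$ and the rings in $(a)$ give points of $W$. Their structure constants are obtained from finitely many Laurent coefficients by solving triangular linear systems, whose diagonal entries tend to $1$. Thus the point given by $\RR$ lies in the closure of the set of points with smooth fiber. That set is constructible, so some irreducible curve in $W$ through this point has its generic point in the set. Normalizing this curve and deleting finitely many other points proves $(b)$.

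\medskip
(4) \emph{The $\tau$-functions.} Since $\zeta^N/Q(x)=z^{g(S)}(1+O(z))$, the spaces
\[
U_n=\zeta^NQ(x)^{-1}H^0(C_n,\OO(*P_n))
\]
are points of UGM with quasi-periodic $\tau$-functions. By $(a)$, their bases $\zeta^NQ^{-1}x^j\hat y_i^{(n)}$ have fixed leading exponents and converge coefficientwise to a monic basis of $\zeta^NQ^{-1}\RR$. After we make these bases monic, each coefficient in \eqref{eq:plucker} is a polynomial in finitely many Laurent coefficients. It therefore converges to the corresponding coefficient of $\tau_\RR$. This proves $(c)$.\qed

\end{document}
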